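# A short proof that fixed curves classify the finite cyclic subgroups of the plane Cremona group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanc proved that a finite cyclic subgroup of $\mathrm{Bir}(\mathbb P^2_{\mathbb C})$ is determined up to conjugacy by its order and its action on the curves of positive genus fixed by its non-trivial elements. We give a direct proof. It uses no classification of automorphisms of del Pezzo surfaces, no prior linearisation theorem and no Sarkisov links.

## 1. Introduction

We work over $\mathbb C$. A birational map of the plane is *de Jonquières* if it preserves a pencil of rational curves. Let $g\in\mathrm{Bir}(\mathbb P^2)$ have finite order $N$. Each power $g^j\ne1$ fixes pointwise at most one irreducible curve of positive geometric genus ([BB], [dF]; this also follows from the proofs below). Let $\mathrm{NFC}(g^j)$ be the normalisation of this curve, or $\emptyset$ if there is none. Define the sequence of isomorphism classes of pairs
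$$\mathrm{NFCA}(g)=\big(\mathrm{NFC}(g^j),\ g|_{\mathrm{NFC}(g^j)}\big)_{j=1}^{N-1}.$$

**Theorem** (Blanc [Bl2, Theorem 1]).

1. *Two cyclic subgroups of $\mathrm{Bir}(\mathbb P^2)$ of the same finite order are conjugate if and only if they have generators $g,h$ with $\mathrm{NFCA}(g)=\mathrm{NFCA}(h)$.*
2. *Two de Jonquières elements $g,h$ of the same finite order are conjugate if and only if $\mathrm{NFCA}(g)=\mathrm{NFCA}(h)$.*
3. *Assertion 2 fails for elements that are not de Jonquières.*

### Previous work

The case of prime order is due to Bayle–Beauville [BB], de Fernex [dF] and Beauville–Blanc [BeBl]; see also Zhang [Zh]. Kresch and Tschinkel [KT] relate the theorem to equivariant Burnside groups. Cheltsov, Tschinkel and Zhang [CTZ] complete the birational classification of finite group actions on del Pezzo surfaces, building on Dolgachev–Iskovskikh [DI].

To my knowledge, Blanc's is the only proof of the full theorem. It uses:

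- the classification in [DI], followed by an examination of 29 families;
- the linearisation theorem of [Bl1];
- four exact sequences of norm maps on the centraliser of an involution in $\mathrm{PGL}_2(\mathbb C(x))$;
- the classification of elementary links, for assertion 3.

### What is new

The statement is Blanc's. The contribution here is a proof that replaces these four ingredients.

- One Kummer equation puts every non-linearisable de Jonquières element of finite order in the diagonal form (1) below. Conjugacy and linearisation then follow from explicit substitutions. This also proves Blanc's parametrisation of these elements [Bl2, Theorem 2].
- Every other finite cyclic group is shown directly to act on a surface $t^m=F$ or $t^m\ell=F$, where $t=0$ is a curve singled out by NFCA. One argument recovers the surface and the group from this curve.
- Assertion 3 follows by comparing two eigenvalues.

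The tables of families and of conjugate generators in [Bl2] are neither used nor rederived.

Several ideas are borrowed. Tsen's theorem is used in this subject in [Be] and [Bl2], cyclic covers in [BB], [dF] and [Zh], and Euler characteristics as a test of minimality in [DI]. The pencil in Lemma 6 comes from [Bl2], and the monomial step in Lemma 3 from [BeBl]. It is noted in [KT] that the normal eigenvalue refines NFCA.

## 2. Preliminaries

Besides textbook theory of curves and surfaces, we use four standard facts. We write $e$ for the topological Euler characteristic.

**(A)** A finite subgroup $G\subset \mathrm{Bir}(\mathbb P^2)$ is conjugate to a group of automorphisms of a smooth projective rational surface $S$, where either $G$ preserves a conic bundle, or $S$ is del Pezzo and $\mathrm{Pic}(S)^G$ has rank one (Manin, Iskovskikh; see [DI, §3]).

**(B)** A del Pezzo surface $S$ of degree $d$ has $e(S)=12-d$, $h^0(-K_S)=d+1$ and $H^1(jK_S)=0$ for all $j$. If $d\le3$, it contains a *line*, that is, a $(-1)$-curve. Its anticanonical ring then has four generators and one relation $\Phi$, of degree $\delta$ ([Ko, III.3], [Do, Chapter 8]):

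| $d$ | $\delta$ | weights of $x,y,z,w$ | equation $\Phi=0$ |
|---|---|---|---|
| 1 | 6 | $1,1,2,3$ | $w^2=z^3+f_4(x,y)z+f_6(x,y)$ |
| 2 | 4 | $1,1,1,2$ | $w^2=f(x,y,z)$ |
| 3 | 3 | $1,1,1,1$ | a cubic |

These forms determine the generators of weight $>1$ up to scalars. So an automorphism of finite order is diagonal in suitable coordinates of this kind.

**(C)** Every conic over $\mathbb C(x)$ has a rational point (Tsen).

**(D)** For an automorphism of finite order of a smooth projective rational surface, the fixed locus is smooth (local linearisation) and non-empty (holomorphic Lefschetz formula). For a finite group $G$ acting on a projective variety $X$, we have $H^*(X/G,\mathbb Q)=H^*(X,\mathbb Q)^G$.

Throughout, $G=\langle g\rangle$ has order $N$. Call an irreducible curve $\Gamma$ of positive geometric genus *special* if the subgroup of $G$ fixing it pointwise has order $m\ge2$. Then $\gamma=g|_\Gamma$ has order $n=N/m$.

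A birational map of smooth projective surfaces is an isomorphism at the generic point of every curve of positive genus. Hence the pairs $(\Gamma,\gamma)$ are conjugacy invariants, and they are exactly the pairs recorded by NFCA. This proves the "only if" parts of the theorem.

**Lemma 1.** *Let $\gamma$ be an automorphism of order $n$ of a curve $E$ of genus one. Let $L,L'$ be $\gamma$-invariant divisor classes of degree $d\in\{1,2,3\}$. Then some automorphism commuting with $\gamma$ carries $L$ to $L'$, except possibly when $\gamma$ has a fixed point $O$ and*

- *$(d,n)=(2,2)$, or*
- *$(d,n)\in\{(2,4),(3,3)\}$ and one of $L,L'$ equals $dO$.*

*Proof.* Let $J=\mathrm{Pic}^0(E)^\gamma$, so that $L'-L\in J$. Translation by $\tau\in J$ commutes with $\gamma$ and adds $d\tau$ to $L$. We are therefore done if $dJ=J$, which holds when $\gamma$ is a translation.

Otherwise take a fixed point $O$ as origin. Then $n=2,3,4,6$ and $|J|=4,3,2,1$ respectively. So $dJ=J$ unless $(d,n)$ is one of the three listed pairs. For $(2,4)$ there is just one invariant class besides $2O$. For $(3,3)$ there are two besides $3O$, and $-1$ exchanges them. ∎

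## 3. De Jonquières elements

Let $g$ be de Jonquières, acting on $M=\mathbb C(\mathbb P^2)$. It preserves a subfield $k=\mathbb C(x)$ over which $M$ is the function field of a conic. Let $n$ be the order of $g$ on $k$, and put $m=N/n$ and $\sigma=g^n$.

Choose any generator $x$ of $k$ that is an eigenfunction, say $gx=\xi x$. Choose any primitive $N$-th root of unity $\zeta$ with $\zeta^m=\xi$. Put $T=x^n$ and $k_0=k^G=\mathbb C(T)$.

**Proposition 2.** *Either $M$ is generated over $\mathbb C$ by two eigenfunctions of $g$, or $m=2$ and $M=\mathbb C(x,u,v)$ with*
$$v^2=x\big(u^2-D(x^n)\big),\qquad g:(x,u,v)\mapsto(\zeta^2x,\ u,\ \zeta v),\tag{1}$$
*where $D\in\mathbb C[T]$ is monic, squarefree and non-constant.*

*Proof.* The group $G/\langle\sigma\rangle$ acts faithfully on $k$, so $M^\sigma=k\otimes_{k_0}M^G$. The curve $M^\sigma/k$ is a quotient of a conic, so it has genus zero. Hence so does $M^G/k_0$. By (C), $M^G=k_0(u)$ for some $u$, and $M^\sigma=k(u)$. If $m=1$, then $M=\mathbb C(x,u)$ and we are done.

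Let $m\geq2$. By Kummer theory there is $v\in M^*$ with $gv=\zeta v$. Then $M=k(u,v)$. Since $v^m/x$ is invariant,
$$v^m=x\,R(u),\qquad R\in k_0(u).$$
We are free to change $u$ by $\mathrm{PGL}_2(k_0)$ and to multiply $v$ by an element of $k_0(u)^*$.

Over $\bar k$, the covering $M/k(u)$ is the quotient of $\mathbb P^1$ by a cyclic group of order $m$. It has exactly two branch points, both totally ramified. So the order of $R$ is prime to $m$ at two points of the $u$-line, and divisible by $m$ elsewhere.

Suppose the two points are $k_0$-rational. Moving them to $0,\infty$, we get $v^m=cxu^a$ with $c\in k_0^*$ and $\gcd(a,m)=1$. Write $1=ai+mj$, so that $cu^a=(c^iu)^a(c^j)^m$. Rescaling $u$ and $v$ thus makes $c=1$, and then $M=\mathbb C(u,v)$.

Otherwise the two points are conjugate over $k_0$, and $R$ has the same order $a$ at both. As $\mathrm{div}\,R$ has degree zero, $m$ divides $2a$, so $m=2$. Up to squares, $R$ is an irreducible quadratic polynomial. The corresponding binary form represents $1$ by (C), so it is equivalent to $U^2-DV^2$ for a non-square $D\in k_0$. This gives (1). Rescaling $u$ and $v$ by the same element of $k_0^*$ makes $D$ a monic squarefree polynomial. ∎

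In the first case $g$ is linear and has no special curve.

Consider case (1). Components of fibres of the pencil are rational, so a special curve dominates the $x$-line. An element fixing it pointwise is therefore trivial on $k$, and lies in $\langle\sigma\rangle$. Since $\sigma$ is $v\mapsto-v$, the only possible special curve is
$$\Gamma:\quad v=0,\quad u^2=D(x^n),\qquad\text{with }\gamma(x,u)=(\xi x,u).\tag{2}$$

**Lemma 3.** *A de Jonquières element of order $N$ without special curves is conjugate to $(X,Y)\mapsto(X,\varepsilon Y)$, where $\varepsilon=\exp(2\pi i/N)$.*

*Proof.* We first show that two eigenfunctions generate $M$ in case (1) as well. Let $B$ be the branch set of $k_0(\sqrt D)/k_0$. It is non-empty and has even cardinality. It does not depend on the choice of $x$, because $k_0(\sqrt D)$ is the field of definition of the two branch points above.

By hypothesis, the double cover (2) of the $x$-line has at most two branch points. If $n=1$, then $|B|=2$, and we choose $x$ so that $B=\{0,\infty\}$. If $n\ge2$, each point of $B\setminus\{0,\infty\}$ contributes $n$ branch points. So either $B=\{0,\infty\}$, or $n=2$ and replacing $x$ by a suitable $cx^{\pm1}$ makes $B=\{-1,\infty\}$. Two cases remain.

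*Case $D=T$.* Put $j=\lceil n/2\rceil$, $X=u/x^j$ and $Y=v/x^j$. Then $Y^2=x(X^2-1)$ for even $n$, and $Y^2=xX^2-1$ for odd $n$. Both equations can be solved for $x$.

*Case $D=T+1$, $n=2$.* Put $X=x/(u-1)$ and $Y=v/(u-1)$. Then $Y^2=X\big(u+1-X^2(u-1)\big)$, which can be solved for $u$.

Thus in all cases $M=\mathbb C(X,Y)$ with $gX=\varepsilon^aX$, $gY=\varepsilon^bY$ and $\gcd(a,b,N)=1$. Monomial substitutions act on $(a,b)$ through $\mathrm{GL}_2(\mathbb Z)$. Euclid's algorithm gives $(a,b)\sim(c,0)\equiv(c,N)\sim(0,1)$, where the congruence is modulo $N$. ∎

**Proposition 4.** *Two de Jonquières elements $g,h$ of order $N$ with the same NFCA are conjugate.*

*Proof.* By Lemma 3 we may assume that both have the form (1), with the same special pair $(\Gamma,\gamma)$.

The triple $(\Gamma,\gamma,x|_\Gamma)$ determines $\xi$, so we may use the same $\zeta$ for any two maps with the same triple. It also determines $D$, whose roots are the finite branch points of $T:\Gamma/\langle\gamma\rangle\to\mathbb P^1$. By (1), **the triple determines the conjugacy class**.

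The pencils of $g$ and $h$ cut out invariant classes $L,L'$ of degree two on $\Gamma$, and $\gamma$ acts with order $n$ on both $|L|$ and $|L'|$. Suppose an automorphism commuting with $\gamma$ carries $L$ to $L'$. Then we can choose the two coordinates $x$ to correspond, and we are done.

In genus at least two, $L=L'$. In genus one, apply Lemma 1. If $\gamma$ fixes a point $O$ and $n$ is even, then $\gamma^{n/2}=-1$ acts trivially on $|2O|$, so $L,L'\neq2O$. Only the case $n=2$, $\gamma=-1$ remains.

In that case write $\Gamma$ as $y^2=f(s)$, with $f$ cubic and $\gamma(s,y)=(s,-y)$. The invariant classes of degree two other than $2O$ are $O+(\rho,0)$, for the three roots $\rho$ of $f$. They are the polar classes of the eigenfunctions $x_\rho=y/(s-\rho)$. Consider the surface and automorphism
$$v^2=y\big(y^2-f(s)\big),\qquad g_0:(s,y,v)\mapsto(s,-y,iv).$$
For each $\rho$, substituting $y=x_\rho(s-\rho)$ gives
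$$\Big(\frac v{s-\rho}\Big)^2=x_\rho\Big(x_\rho^2(s-\rho)-\frac{f(s)}{s-\rho}\Big).$$
The right side is an irreducible quadratic in $s$ over $\mathbb C(x_\rho)$, since a root generates $\mathbb C(\Gamma)$. So this is a smooth conic. The surface is therefore rational, and $x_\rho$ defines a $g_0$-invariant pencil of rational curves, with triple $(\Gamma,\gamma,x_\rho)$.

The single map $g_0$ thus realises all three classes. Both $g$ and $h$ are conjugate to it. ∎

The last case needs its own argument because $(\Gamma,\gamma)$ does not determine the double cover. The conjugacy criterion in [Bl2, §3] assumes that the double covers correspond.

**Corollary 5** (cf. [Bl2, Theorem 2]). *Non-linearisable de Jonquières elements of finite order have even order. The conjugacy classes of those of order $2n$ correspond bijectively to the isomorphism classes of pairs $(\Gamma,\gamma)$ such that $\Gamma$ has positive genus, $\gamma$ has order $n$, and $\gamma$ preserves some $g^1_2$ whose involution is not a power of $\gamma$.*

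*Proof.* Only existence remains. Given such a pair, $\langle\gamma\rangle$ acts faithfully on the base of the $g^1_2$. Choose an eigen-coordinate $x$ there. Then $\mathbb C(\Gamma)^\gamma$ is a quadratic extension $k_0(\sqrt D)$ of $k_0=\mathbb C(x^n)$, and $\mathbb C(\Gamma)=\mathbb C(x,\sqrt D)$. The surface (1) is rational by (C) and realises the pair. ∎

Blanc's plane formula follows too. Take a coordinate $y$ on the conic (1) whose zero and pole are exchanged by $\sigma$. After scaling, $\sigma y=D/y$. Commutation with $\sigma$ then gives $gy=(ay\pm Db)/(by\pm a)$ with $a,b\in\mathbb C(x)$.

## 4. The other groups: finding the curve

Now let $g$ not be de Jonquières. By (A), $G$ acts on a del Pezzo surface $S$ of degree $d$, with $\mathrm{Pic}(S)^G$ of rank one.

**Lemma 6.** *We have $d\le3$.*

*Proof.* Let $P$ be a fixed point of $g$. If $d\ge4$, the sections of $-K_S$ vanishing to order at least two at $P$ form an invariant space of dimension at least $d-2\ge2$. Two independent eigenvectors span an invariant pencil.

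Suppose a member $A$ of this pencil has a non-rational component $C$. Riemann–Roch gives $h^0(K_S+C)\ge p_a(C)>0$. Since $K_S+C\sim-(A-C)$, this forces $A=C$. But then $C$ is singular of arithmetic genus one, hence rational.

So all components are rational. The Stein factorisation of the pencil shows that $g$ is de Jonquières, a contradiction. ∎

Since $S$ contains a line, $K_S$ is primitive and $\mathrm{Pic}(S)^G=\mathbb ZK_S$. Every non-zero effective invariant divisor therefore lies in some $|-aK_S|$ with $a\geq1$. It is connected, has anticanonical degree $ad$, and has arithmetic genus $1+da(a-1)/2$. Together with (D), this gives:

- **(i)** Every orbit of lines has length divisible by $d$. In particular $d\mid N$.
- **(ii)** For $1\neq h\in G$, the one-dimensional part of $S^h$ is empty or is a single special curve.
- **(iii)** $e(S/G)=3$.

Take coordinates as in (B) in which $g$ is diagonal. To *rescale* a diagonal map means to multiply it by a weighted scalar, which does not change its action on $S$.

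Let $\Gamma$ be a special curve, with $m,n,\gamma$ as in §2, and let $\sigma=g^n$. Coordinate lines are rational, so a general point of $\Gamma$ has at least three non-zero coordinates. Hence, after rescaling, $\sigma$ fixes three coordinates, which we denote collectively by $X$. It multiplies the fourth coordinate $t$ by a primitive $m$-th root of unity.

By (ii), $\Gamma$ is the support of $\{t=0\}$. This divisor is reduced: $\Gamma$ is itself cut out by an element of the anticanonical ring, and the generator $t$ is not a proper power. So $\Gamma\in|-aK_S|$, where $a$ is the weight of $t$. In particular, $\Gamma$ has genus one exactly when $a=1$.

The relation $\Phi$ is an eigenvector of $\sigma$ and is not divisible by $t$. It is therefore a polynomial in $t^m$ and $X$. It involves $t$ because $S$ is smooth, so $am\le\delta$.

By (ii), distinct special curves have distinct values of $m$. If there are special curves, define the *principal curve* by first maximising the genus and then maximising $m$. The principal pair $(\Gamma,\gamma)$ can be read from NFCA.

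**Proposition 7.** *The principal curve exists and has one of the following types. Here $F$ and $\ell$ are forms in $X$ of degrees $\delta$ and $1$.*

| type | conditions | equation of $S$ |
|---|---|---|
| I | $(\text{genus},m,d)=(4,2,1)$, $(3,2,2)$ or $(2,3,1)$ | $t^m=F$ |
| II | genus 1 and $m=\delta$ | $t^m=F$ |
| III | genus 1, $m=\delta-1$, and $\gamma$ is a translation of order $d$ | $t^m\ell=F$ |

*Proof.* If a special curve has genus at least two, then $t$ has weight at least two. The terms $w^2$ and $z^3$ in (B) show that the curve has type I. In types II and III the equation follows from the value of $m$, because $2m>\delta$.

We may therefore assume:

$(*)$ *Every special curve has genus one and $m<\delta$.*

It suffices to find a special curve with $m=\delta-1$ on which $g$ acts as a translation of order $d$. Below, $\omega$ denotes a primitive cube root of unity.

**Degree 1.** An element of $G$ fixing $x/y$ can be rescaled to fix $x$ and $y$. Smoothness gives $f_6\neq0$, so this element acts by $w\mapsto\pm w$, $z\mapsto\omega^jz$. If it is non-trivial, then $\{w=0\}$ or $\{z=0\}$ is special, contrary to $(*)$.

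Hence $G$ acts freely outside the Weierstrass cubics $C_1=\{x=0\}$ and $C_2=\{y=0\}$. These meet in a single point $O$, which is smooth on both. Put $e_i=e(C_i)\in\{0,1,2\}$. Then (iii) reads
$$3=e(C_1/G)+e(C_2/G)-1+\frac{12-e_1-e_2}{N}.\tag{3}$$

If $g$ acts non-trivially on $C_i$, then $H^1(C_i,\mathbb Q)^G=0$, so $e(C_i/G)=2$. Indeed, $g$ fixes $O$, so it is not a translation in the smooth case and it exchanges the branches at the node in the nodal case. In the cuspidal case $H^1=0$.

The last term of (3) is positive, so $g$ fixes one of the two curves pointwise, say $C_2$. By (ii), $C_2$ is smooth and $g$ acts non-trivially on $C_1$. Now (3) gives $2N=12-e_1$. So $C_2$ has $m=N\in\{5,6\}$. By $(*)$, $m=5$, and $\gamma$ is the identity, as required.

**Degree 2.** By $(*)$, $G$ does not contain $w\mapsto-w$, so it acts faithfully on the plane $(x:y:z)$. By (i), it contains an involution $\sigma$, acting on this plane as, say, $z\mapsto-z$. Since the quartic $f$ is smooth, we can write
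$$w^2=z^4+q(x,y)z^2+r(x,y),\qquad r\text{ squarefree}.$$

Rescale $g$ to fix $z$. Then $gw=\pm w$, and $g$ acts on $(x,y)$ by a diagonal matrix $A$ of order $N$. This matrix preserves $q$ and $r$, and $A^{N/2}=-1$. The scalars in $\langle A\rangle$ are fourth roots of unity. Modulo these, $\langle A\rangle$ permutes the four roots of $r$ faithfully. So either $N$ is a power of two, or $A$ acts on the roots as a 3-cycle.

*Suppose $N$ is a power of two.* Then $G$ acts freely outside $S^\sigma$, and
$$3=\frac{10-e(S^\sigma)}N+e(S^\sigma/G).$$
If $\sigma w=-w$, then $\sigma$ is not a square in $G$, so $N=2$. The set $S^\sigma$ then consists of the four points $z=w=0$, and the right side is $7$.

Thus $\sigma w=w$, and $S^\sigma$ consists of the genus one curve $E=\{z=0\}$ and the two points $x=y=0$. If these points form $j\in\{1,2\}$ orbits, then $3=8/N+e(E/G)+j$. Hence $e(E/G)=0$, so $g|_E$ is a translation.

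- If $j=1$, then $N=4$. A fixed point of $g$ must lie on $E$, so the translation is trivial.
- If $j=2$, then $N=8$. The translation preserves the class $-K_S|_E$ of degree two, so it has order at most two.

In both cases $E$ has $m\ge4$, contrary to $(*)$.

*So $A$ acts as a 3-cycle.* We may take $r=x(x^3+y^3)$ and $A=\mathrm{diag}(\alpha,\alpha\omega)$. Then $\alpha^4=1$, $\alpha\ne1$ and $q=cx^2$. The curve $x=0$ is the pair of lines $w=\pm z^2$. By (i), $g$ exchanges them, so $gw=-w$.

If $\alpha=\pm i$, then $g^3$ rescales to $(x,y,\alpha z,w)$, contrary to $(*)$. Hence $g=(-x,-\omega y,z,-w)$. Its square fixes the curve $\{y=0\}$, whose equation is $w^2=z^4+cx^2z^2+x^4$. On this curve $g$ is an involution without fixed points. So $m=3$ and $\gamma$ is a translation of order two.

**Degree 3.** By (i), $G$ contains an element $\sigma$ of order three. By $(*)$, no eigenvalue of $\sigma$ has multiplicity three. So we may assume
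$$\sigma=\mathrm{diag}(1,1,\omega,\omega)\quad\text{or}\quad\sigma=\mathrm{diag}(1,1,\omega,\omega^2).$$
The $G$-invariant line $z=w=0$ does not lie on $S$, by (i). Hence $\sigma$ fixes $\Phi$, and
$$\Phi=f(x,y)+f'(z,w)+zw\,\lambda(x,y).$$
In the first case $\lambda=0$. In the second, $f'$ is a combination of $z^3$ and $w^3$. In both cases smoothness forces $f$ and $f'$ to be squarefree, and $S^\sigma$ is finite and non-empty.

Rescale $g$ to fix $\Phi$. It then fixes $f$ and $f'$. Every squarefree binary cubic is equivalent to $x^3+y^3$, whose stabiliser consists of the 18 monomial matrices with cube roots of unity as non-zero entries. This group has exponent six, so $g^6=1$ as a matrix. If $N=3$, then $e(S/G)=(9+2e(S^\sigma))/3>3$. Therefore $N=6$.

In the first case, the line joining a root of $f$ to a root of $f'$ lies on $S$ and is $\sigma$-invariant. Its orbit has length at most two, contrary to (i).

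In the second case, $g^3$ fixes $z$ and $w$. It acts on $(x,y)$ as an involution, which is not $-1$ because it fixes $f$. So we may assume that $g^3$ is $y\mapsto-y$. Then $\Gamma=\{y=0\}$ is special, and the squarefree cubic $f$ contains $x^3$.

The fixed points of $\sigma$ in the plane $y=0$ are the three coordinate points. None lies on $\Gamma$, since $\Phi$ contains $x^3,z^3,w^3$. So $m=2$ and $\gamma$ is a translation of order three. ∎

## 5. Recovering the group from the curve

**Proposition 8.** *Let $g,g'$ have order $N$ and not be de Jonquières. If their principal pairs are isomorphic, then $\langle g\rangle$ and $\langle g'\rangle$ are conjugate.*

*Proof.* Take models $S,S'$ as in §4, and identify both principal pairs with $(\Gamma,\gamma)$. Put $L=-K_S|_\Gamma$ and $L'=-K_{S'}|_\Gamma$. These classes are $\gamma$-invariant.

*Step 1: the type and the degree agree.* The genus and $m=N/n$ determine both, with one exception. Genus one and $m=3$ occur in type II with $d=3$ and in type III with $d=2$. These cases are distinguished by $\gamma$, since a translation of order two preserves no class of degree three.

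*Step 2: we may assume $L=L'$, and in type III also $\mathrm{div}_\Gamma\,\ell=\mathrm{div}_\Gamma\,\ell'$.* We are free to change the identification by an automorphism commuting with $\gamma$.

In type I, adjunction gives $K_\Gamma=(a-1)L$. If $a=2$, this determines $L$. If $a=3$, then $\Gamma$ is a canonical curve of genus four on the quadric cone $\mathbb P(1,1,2)\subset\mathbb P^3$. By Riemann–Roch, a divisor of any $g^1_3$ is collinear, so it lies on a ruling. Thus $L$ is the unique $g^1_3$.

In type III, the divisors of $\ell$ and $\ell'$ are $\gamma$-invariant and have degree $d$. Each is therefore one orbit of the translation $\gamma$. A translation carries one to the other.

In type II, apply Lemma 1. We must exclude its exceptional cases, and by symmetry it suffices to do so on $S$.

- If $d=2$ and $n$ is even, then $\Phi$ contains $t^4$ and $w^2$. Put $\varphi=t^2/w$.
- If $d=n=3$ and $L=3O$ with $O$ fixed, then $O$ is a flex of the cubic $F=0$, and its tangent is invariant. In suitable eigen-coordinates $F=x^3+zQ(x,y,z)$, so $\Phi$ contains $t^3$ and $x^3$. Put $\varphi=t/x$.

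In either case $g$ fixes $\varphi^d$, which is a ratio of two monomials of $\Phi$. Since $d\mid n$, the element $g^n$ fixes $\varphi$. This is impossible, because $g^n$ fixes $X$ and multiplies $t$ by a primitive $m$-th root of unity, where $m=4$ or $3$ respectively.

*Step 3: reconstruction.* By the vanishing in (B),
$$\mathbb C[X]/(F)=\bigoplus_{j\ge0}H^0(\Gamma,jL),$$
and likewise for $S'$. Step 2 gives a graded isomorphism between these two rings. Since $\delta$ exceeds all the weights, it lifts to a graded isomorphism of the polynomial rings. The lift carries $F'$ to a multiple of $F$, and in type III it carries $\ell'$ to a multiple of $\ell$. After scaling $t$, we obtain an isomorphism $S\cong S'$ extending the identification of the curves.

Now $g$ and $g'$ act on the same surface. Both preserve $\mathbb C[X]$ and multiply $t$ by a scalar, and they agree on $\Gamma$. A graded automorphism of the section ring that is trivial on $\Gamma$ is a weighted scalar. Hence, after rescaling, $g^{-1}g'$ fixes $X$ and sends $t$ to $ct$.

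The equation of $S$ forces $c^m=1$. Thus $g^{-1}g'\in\langle g^n\rangle$, so $g'\in\langle g\rangle$. The orders agree, so the two groups are equal. ∎

## 6. Proof of the theorem

The "only if" statements were proved in §2. Proposition 4 completes assertion 2.

For assertion 1, suppose $\mathrm{NFCA}(g)=\mathrm{NFCA}(h)$. If both elements are de Jonquières, apply Proposition 4. If neither is, apply Proposition 8.

The mixed case cannot occur. By (2), a special curve of a de Jonquières element has $m=2$ and carries a $\gamma$-invariant $g^1_2$. By Proposition 7, any other element has a principal curve. If that curve has $m=2$, it is a smooth plane quartic, a canonical curve of genus four, or a curve of genus one on which $\gamma$ is a translation of order three. None of these carries an invariant $g^1_2$.

For assertion 3, let $g$ act on the cubic surface $t^3=x^3+y^3+z^3$ by $t\mapsto\omega t$. Both $g$ and $g^{-1}$ fix the genus one curve $\Gamma=\{t=0\}$ pointwise, so they have the same NFCA. Neither is de Jonquières, since $m=3$.

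A birational map conjugating $g$ to $g^{-1}$ would preserve $\Gamma$ and be a local isomorphism at its general point. But along $\Gamma$ the differential of $g$ has eigenvalues $1,\omega$, while that of $g^{-1}$ has eigenvalues $1,\omega^2$. So $g$ and $g^{-1}$ are not conjugate. ∎

## References

- [BB] L. Bayle, A. Beauville, *Birational involutions of $\mathbb P^2$*, Asian J. Math. 4 (2000), 11–17.
- [Be] A. Beauville, *$p$-elementary subgroups of the Cremona group*, J. Algebra 314 (2007), 553–564.
- [BeBl] A. Beauville, J. Blanc, *On Cremona transformations of prime order*, C. R. Math. Acad. Sci. Paris 339 (2004), 257–259.
- [Bl1] J. Blanc, *Linearisation of finite Abelian subgroups of the Cremona group of the plane*, Groups Geom. Dyn. 3 (2009), 215–266.
- [Bl2] J. Blanc, *Elements and cyclic subgroups of finite order of the Cremona group*, Comment. Math. Helv. 86 (2011), 469–497; arXiv:0809.4673.
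- [CTZ] I. Cheltsov, Yu. Tschinkel, Zh. Zhang, *Birational geometry of actions on del Pezzo surfaces*, arXiv:2604.20425.
- [dF] T. de Fernex, *On planar Cremona maps of prime order*, Nagoya Math. J. 174 (2004), 1–28.
- [Do] I. Dolgachev, *Classical Algebraic Geometry: A Modern View*, Cambridge University Press, 2012.
- [DI] I. Dolgachev, V. Iskovskikh, *Finite subgroups of the plane Cremona group*, in Algebra, Arithmetic, and Geometry, Vol. I, Birkhäuser, 2009, 443–548.
- [Ko] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.
- [KT] A. Kresch, Yu. Tschinkel, *Cohomology of finite subgroups of the plane Cremona group*, arXiv:2203.01876.
- [Zh] D.-Q. Zhang, *Automorphisms of finite order on rational surfaces*, with an appendix by I. Dolgachev, J. Algebra 238 (2001), 560–589.
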